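\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hR}{\widehat{R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[lem]{Conjecture}

\title[Euclidean rings and the Bass--Quillen conjecture]
{Euclidean rings and the generalized Bass--Quillen conjecture in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A.~Stavrova proved that Zariski-locally trivial principal $G$-bundles over $A[x_1,\ldots,x_n]$
are extended from $A$ whenever $A$ is a regular ring of dimension at most $2$ and $G$ is a reductive
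$A$-group with split derived group. We give a short proof of this theorem, the same in all
characteristics. Its main tool is the Euclidean algorithm. Apart from Quillen's local-global principle,
it uses only basic facts about reductive groups and Noetherian schemes.
\end{abstract}

\maketitle

\section{Introduction}

The problem considered in this note goes back to H.~Bass~\cite[Problem IX]{Ba} and D.~Quillen~\cite{Q}.
Its history is told in~\cite{Lam}.

\begin{conj}[Bass--Quillen]
If $A$ is a regular ring of finite Krull dimension, then all finitely generated projective
$A[x_1,\ldots,x_n]$-modules come from $A$ by extension of scalars.
\end{conj}

Projective modules of rank $m$ correspond to principal $GL_m$-bundles, and the conjecture is expected to
hold for Zariski-locally trivial bundles under any strictly (or totally) isotropic reductive $A$-group;
see the survey~\cite{C2}. This has been proved if $A$ contains a field~\cite[Corollary 5.5]{St22},~\cite{C3}.
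After the work~\cite{GuLi}, F.~Liu~\cite[Theorem 1.16]{Liu} proved it for Noetherian rings that are flat and
geometrically regular over a Dedekind ring. These results do not reach arbitrary ramified regular
local rings. In dimension $\le 2$, the following theorem of A.~Stavrova has no restriction on ramification.

\begin{thm}[{\cite[Theorem 1.2]{St25}}]\label{thm:main}
Suppose that $A$ is a regular ring with $\dim A\le 2$, and that $G$ is a reductive $A$-group whose
derived group $G^{der}$ is split. Then for all $n\ge 1$ the Zariski-locally trivial principal $G$-bundles over
$A[x_1,\ldots,x_n]$ are extended from $A$. Equivalently, restriction to $x_1=\ldots=x_n=0$ is a bijection
$$
H^1_{Zar}(A[x_1,\ldots,x_n],G)\longrightarrow H^1_{Zar}(A,G).
$$
\end{thm}

For $G=GL_m$ this was shown by M.~P.~Murthy~\cite{Mur} in one variable, and by Quillen~\cite{Q} and
A.~Suslin~\cite{Su} in any number of variables.

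We give a simpler proof of Theorem~\ref{thm:main}. As in~\cite{St25}, and as in the classical case, one
inverts the monic polynomials and adds variables by Quillen's induction. We also take from~\cite{St25} the idea
of completing the resulting ring $A(x)$ at a regular parameter $s$ of a local ring $A$. The central problem is then to
factor elements of $G(\widehat{A(x)}_s)$. Our observation is that \emph{the ring $\widehat{A(x)}_s$ is Euclidean}.
It is obtained from the discrete valuation ring (or field) $A/sA$ by two applications of one elementary lemma,
Lemma~\ref{lem:euclid}. The required factorization then follows from division with remainder, for every split
semisimple group. Since no simply connected cover is needed, we can work with Zariski-locally trivial bundles throughout,
and such a bundle is automatically trivial over every field.

The Euclidean property replaces the stability theorems of Stein and Plotkin~\cite{Ste,Plo} and the
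theorem on non-stable $K_1$ of henselian pairs~\cite{GSt}, on which~\cite{St25} relies. We also dispense with the following
inputs of that paper: the Grothendieck--Serre conjecture for discrete valuation rings~\cite{Ni,Gu22},
the injectivity theorems of~\cite{CTS}, the patching results of~\cite{BC}, the Raghunathan--Ramanathan
theorem~\cite{RR}, and the equicharacteristic case of the conjecture~\cite{St22}.
The Horrocks-type statement that we need is proved here as well (Lemma~\ref{lem:horrocks}).

A related combination of formal patching with generation by rank one subgroups is used by
N.~Guo~\cite{Gu26} to prove the Grothendieck--Serre conjecture for quasi-split groups in dimension $2$.
The sources of the individual lemmas are indicated below.

\section{Preliminaries}

All rings are commutative with $1$, and regular rings are Noetherian. We write $R_s=R[1/s]$, and $R(x)$ stands for
$R[x]$ with all monic polynomials inverted.

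From now on, a \emph{$G$-bundle} is a \emph{Zariski-locally trivial} principal $G$-bundle, with $G$ acting on the right.
This notion is stable under base change, and a $G$-bundle over a local ring is trivial. Our groups are affine
and smooth, so a $G$-bundle $P$ over a ring $R$ is an affine smooth $R$-scheme. It is trivial over an $R$-algebra $S$
if and only if $P(S)\neq\emptyset$, and then $G(S)$ acts simply transitively on $P(S)$.
An extended $G$-bundle over $R[x_1,\ldots,x_n]$ is the pull-back of its restriction to $x_1=\ldots=x_n=0$.
In particular, for local $R$ ``extended'' means ``trivial''.

We use Quillen's local-global principle in the following form.

\begin{thm}[{\cite[Theorem 3.2.5]{AHW}}]\label{thm:lg}
Let $R$ be a ring, and let $G$ be a finitely presented closed subgroup scheme of some $GL_{N,R}$.
A principal $G$-bundle over $R[x_1,\ldots,x_n]$ is extended from $R$ provided that its restriction to
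$R_\fm[x_1,\ldots,x_n]$ is extended from $R_\fm$ for each maximal ideal $\fm$ of $R$.
\end{thm}

Reductive groups over regular rings admit such an embedding~\cite[Corollary 3.2]{Th}. Hence so do split
semisimple groups over any ring, since they come from $\ZZ$.

A domain $D$ is \emph{Euclidean} if there is a function $\delta\colon D\setminus\{0\}\to\ZZ_{\ge 0}$ such that,
whenever $b\neq 0$ and $a\notin bD$, the coset $a+bD$ contains an element $r$ with $\delta(r)<\delta(b)$.
Fields, discrete valuation rings and the rings $k[x]$, for $k$ a field, are Euclidean.

For a power series ring $S=D[[s]]$ the next lemma is a result of P.~Samuel~\cite{Sa}. We adapt his argument,
using Krull's intersection theorem in place of convergence. Compare the parallel statements on special principal
ideal domains in~\cite[Ch.~IV, \S 6]{Lam}.

\begin{lem}\label{lem:euclid}
Let $S$ be a Noetherian ring, and let $s$ be a non-zero-divisor lying in its Jacobson radical.
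If $S/sS$ is a Euclidean domain, then so is $S_s$, and $(S_s)^\times=s^{\ZZ}\cdot S^\times$.
\end{lem}

\begin{proof}
Krull's theorem says that $\bigcap_j(I+s^jS)=I$ for every ideal $I$ of $S$. Taking $I=0$, we see that every non-zero
element of $S_s$ is uniquely of the form $s^ic$ with $i\in\ZZ$ and $c\in S\setminus sS$. The set $S\setminus sS$ is closed under
multiplication, so $S_s$ is a domain and its units are as stated. Let $\delta$ be a Euclidean function on $S/sS$, and put
$$
\delta'(s^ic)=\delta(\bar c),
$$
where the bar denotes reduction modulo $s$.

Let $a,b\in S_s$ satisfy $b\ne 0$ and $a\notin bS_s$. Since $\delta'$ is unchanged under multiplication by $s$,
we may rescale $a$ and $b$ by powers of $s$ and assume that $a\in S$ and $b\in S\setminus sS$.
By Krull's theorem for $I=bS$, there is a largest $j\ge 0$ such that $a\in bS+s^jS$. Write
$a\equiv s^jc\pmod{bS}$ with $c\in S$. By the maximality of $j$, the element $\bar c$ is not divisible by $\bar b$.
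So there is $q\in S$ with $\bar c-\bar b\bar q\neq 0$ and $\delta(\bar c-\bar b\bar q)<\delta(\bar b)$.
Then $r=s^j(c-bq)$ lies in $a+bS$, and $\delta'(r)<\delta'(b)$.
\end{proof}

\begin{cor}\label{cor:A(x)}
If $A$ is a regular local ring, then $A(x)$ is a regular domain of dimension $\le\dim A$.
If moreover $\dim A\le 1$, then $A(x)$ is Euclidean.
\end{cor}

\begin{proof}
Let $\fm$ be the maximal ideal of $A$. Put $y=x^{-1}$ and $S=A[y]_{(\fm,y)}$. Then $A(x)=S_y$, since both rings
are obtained from $A[x,x^{-1}]$ by inverting all elements
$$
1+a_1y+\ldots+a_dy^d=x^{-d}(x^d+a_1x^{d-1}+\ldots+a_d),\qquad a_i\in A.
$$
The ring $S$ is regular local of dimension $\dim A+1$, and $y$ lies in its maximal ideal. This gives the first claim.
The second one is Lemma~\ref{lem:euclid}, because $S/yS=A$.
\end{proof}

Let $G$ be a split semisimple group over $\ZZ$, not necessarily simply connected. Fix a split maximal torus $T$
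and a Borel subgroup $B\supseteq T$. For a root $\alpha$, let $u_\alpha\colon\mathbb{G}_a\to G$ be the root homomorphism,
and let $\varphi_\alpha\colon SL_2\to G$ be the homomorphism that maps the upper and lower unitriangular matrices to the
root subgroups of $\alpha$ and $-\alpha$, and the diagonal matrices to $T$. For a ring $R$, the elements $u_\alpha(r)$, $r\in R$,
generate a subgroup $E(R)$ of $G(R)$. It is normalized by $T(R)$, and $B(R)\subseteq E(R)T(R)$.

Both parts of the next lemma are classical; see~\cite{Ha} for the method of (a) and~\cite[\S 8]{Stb} for (b).
We include the proofs.

\begin{lem}\label{lem:split}
Let $G$ be a split semisimple group and $D$ a Euclidean domain. Then
\begin{itemize}
\item[(a)] every $G$-bundle $P$ over $D$ is trivial;
\item[(b)] $G(D)=E(D)T(D)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K$ be the fraction field of the principal ideal domain $D$.

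(a) The $D$-scheme $P/B$ is locally isomorphic to $G/B$, so it is proper and has a $K$-point.
By the valuative criterion it has a $D$-point. The preimage of this point in $P$ is a $B$-torsor over $D$.
This torsor has a section, because $B$ is an iterated extension of copies of $\mathbb{G}_m$ and $\mathbb{G}_a$,
while $\Pic(D)=0$ and $H^1(D,\mathbb{G}_a)=0$.

(b) By the Bruhat decomposition, $G(K)$ is generated by its parabolic subgroups
$$
Q_\alpha=\varphi_\alpha(SL_2(K))\,B(K),\qquad \alpha\text{ a simple root}.
$$
Any matrix in $SL_2(K)$ can be made upper triangular by elementary row operations over $D$: apply the
Euclidean algorithm to its first column, written over a common denominator. Hence $Q_\alpha\subseteq E(D)B(K)$, and
$$
E(D)B(K)\cdot Q_\alpha=E(D)\,Q_\alpha\subseteq E(D)B(K).
$$
It follows that $G(K)=E(D)B(K)$. As $B$ is closed in $G$, we have $B(K)\cap G(D)=B(D)$. Therefore
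$G(D)=E(D)B(D)=E(D)T(D)$.
\end{proof}

\section{The case of one variable}

In this section $G$ is a split semisimple group. We prove the following special case of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:one}
If $A$ is a regular ring with $\dim A\le 2$, then every $G$-bundle over $A[x]$ is extended from $A$.
\end{thm}

The proof rests on two lemmas, each of which deduces the triviality of a bundle from its triviality over a localization.
The first is an analogue for $G$-bundles of C.~S.~Seshadri's argument for projective modules~\cite{Ses}.
The approximation of elementary products in its proof is a standard device, cf.~\cite[Lemma 3.2]{PSt}.

\begin{lem}\label{lem:divisor}
Let $R$ be a Noetherian domain, and let $s\in R$ be a non-zero element such that $R/sR$ is a Euclidean domain.
If a $G$-bundle $P$ over $R$ is trivial over $R_s$, then it is trivial.
\end{lem}

\begin{proof}
Let $\hR$ be the $s$-adic completion of $R$, and put $D=\hR_s$. The ring $\hR$ is Noetherian, contains $R$ and is flat over it,
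$s$ lies in its Jacobson radical, and $\hR/s^j\hR=R/s^jR$ for all $j$. Consequently, $s$ is a non-zero-divisor
in $\hR$, and inside $D$ we have
\begin{equation}\label{eq:square}
R_s\cap\hR=R,\qquad\qquad R_s+s^j\hR=D\quad\text{for all }j\ge 0.
\end{equation}
We claim that
\begin{equation}\label{eq:factor}
G(D)=G(R_s)\,G(\hR).
\end{equation}
By Lemma~\ref{lem:euclid}, the ring $D$ is Euclidean and $T(D)=T(R_s)T(\hR)$. Since $T(D)$ normalizes $E(D)$,
Lemma~\ref{lem:split}(b) gives $G(D)=T(R_s)E(D)T(\hR)$. So it suffices to factor a product
$$
u(a)=u_{\alpha_1}(a_1)\cdots u_{\alpha_m}(a_m),\qquad a=(a_1,\ldots,a_m)\in D^m.
$$
Fix a closed embedding $G\subseteq SL_N$ over $\ZZ$. The entries of the matrix $u(a+z)^{-1}u(a)$ are polynomials in
$z=(z_1,\ldots,z_m)$ over $D$ with constant terms $0$ or $1$. Choose $j\ge 0$ such that all their coefficients lie
in $s^{-j}\hR$. By~\eqref{eq:square} there are $z_i\in s^j\hR$ with $a_i+z_i\in R_s$.
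Then $u(a+z)\in G(R_s)$ and $u(a+z)^{-1}u(a)\in G(\hR)$. This proves~\eqref{eq:factor}.

By Lemma~\ref{lem:split}(a), $P$ has a point over $R/sR$. Since $P$ is smooth and affine, this point lifts successively
to all the rings $R/s^jR$ and gives a point $\hat p\in P(\hR)$. By assumption there is also a point $p\in P(R_s)$.
By~\eqref{eq:factor} we can write $\hat p=pgh$ in $P(D)$, with $g\in G(R_s)$ and $h\in G(\hR)$.
The point $pg=\hat ph^{-1}$ of the affine $R$-scheme $P$ has all its coordinates in $R_s\cap\hR=R$.
Thus $P(R)\neq\emptyset$.
\end{proof}

The second lemma is a version of Horrocks' theorem~\cite{Ho}. More general versions are known, see
\cite{PStV}, \cite[\S 8]{C1} and~\cite[Theorem 4.1]{St22}. We follow the usual method of extending the bundle
to the projective line so that it becomes trivial on the closed fiber. In our setting this only requires Lemma~\ref{lem:split}.

\begin{lem}\label{lem:horrocks}
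Let $R$ be a Noetherian ring. If a $G$-bundle $P$ over $R[x]$ is trivial over $R(x)$, then it is extended from $R$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:lg} we may assume that $R$ is local, with residue field $k$.
A non-zero element of $k(x)$ is a constant times a ratio of monic polynomials, so it lifts to a unit of $R(x)$.
By Lemma~\ref{lem:split}(b) for the field $k(x)$, the map $G(R(x))\to G(k(x))$ is therefore surjective.
Hence so is $P(R(x))\to P(k(x))$. By Lemma~\ref{lem:split}(a) there is a point $p_0\in P(k[x])$.
Lift its image in $P(k(x))$ to a point $p\in P(R(x))$. Then $p\in P(R[x]_f)$ for some monic $f$, and $p$ agrees
with $p_0$ over $k[x]_f$.

Put $X=\PP^1_R$. As $f$ is monic, its zero locus in $\Spec R[x]$ is closed in $X$. The complement $W\subseteq X$ of this locus contains the section
at infinity and meets $\Spec R[x]$ in $\Spec R[x]_f$. Glue $P$ to the trivial bundle over $W$ by identifying $p$ with
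the unit section. We obtain a $G$-bundle $\bar P$ over $X$ that has a section at infinity. It is trivial over the closed fiber $X_k$,
where $p_0$ and the unit section glue together. It remains to show that $\bar P$ has a section over $X$.

Note first that a vector bundle $\cM$ over $X$ which is trivial over $X_k$ is trivial.
Indeed, $H^1(X_k,\cM|_{X_k})=0$, so by cohomology and base change~\cite[III.12.11]{Hart} a basis of $\cM|_{X_k}$ lifts to
global sections of $\cM$. The locus where these sections fail to be a basis is closed and misses $X_k$. It is empty,
since $X$ is proper over the local ring $R$.

Now write $\bar P=\mathbf{Spec}\,\cA$. The $\cO_X$-algebra $\cA$ is the twist of $\ZZ[G]\otimes\cO_X$ by the
transition functions of $\bar P$, acting on the coordinate ring $\ZZ[G]$ through left translations.
The $G$-module $\ZZ[G]$ is the directed union of its $G$-submodules $M$ that are finitely generated
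over $\ZZ$~\cite[I.2.13]{Ja}. These are torsion-free, hence free. Thus $\cA$ is the direct limit of the vector bundles $\cM$ obtained by
twisting the $M\otimes\cO_X$. Each $\cM$ is trivial over $X_k$, hence trivial, so the natural map
$\Gamma(X,\cM)\otimes_R\cO_X\to\cM$ is an isomorphism. In the limit, the algebra homomorphism
$\Gamma(X,\cA)\otimes_R\cO_X\to\cA$ is an isomorphism. In other words, $\bar P\cong Y\times_RX$ as an $X$-scheme, where
$Y=\Spec\Gamma(X,\cA)$. The section of $\bar P$ at infinity gives an $R$-point of $Y$, and hence a section of $\bar P$ over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We use induction on $\dim A$. By Theorem~\ref{thm:lg} we may assume that $A$ is local, with maximal ideal $\fm$.
Let $P$ be a $G$-bundle over $A[x]$. If $A$ is a field, then $P$ is trivial by Lemma~\ref{lem:split}(a).

Otherwise, choose $s\in\fm\setminus\fm^2$. Since $\dim A_s<\dim A$, the restriction of $P$ to $A_s[x]$ is extended
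from $A_s$. It is then trivial, because $P|_{x=0}$ is trivial over the local ring $A$. So $P$ is trivial over $A(x)_s$.
The ring $A/sA$ is regular local of dimension $\le 1$, so
$$
A(x)/sA(x)=(A/sA)(x)
$$
is Euclidean by Corollary~\ref{cor:A(x)}. By Lemma~\ref{lem:divisor}, $P$ is trivial over $A(x)$. By
Lemma~\ref{lem:horrocks}, it is extended from $A$.
\end{proof}

\section{The case of several variables}

We write $\bx$ for $x_1,\ldots,x_n$. For split semisimple groups we pass to $n$ variables by Quillen's induction~\cite{Q}.

\begin{lem}\label{lem:n}
Theorem~\ref{thm:main} holds if $G$ is split semisimple.
\end{lem}

\begin{proof}
We use induction on $n$, for all $A$ at once. The case $n=1$ is Theorem~\ref{thm:one}. Let $n\ge 2$, and let $P$ be a $G$-bundle
over $A[\bx]$. By Theorem~\ref{thm:lg} we may assume that $A$ is local.

By Corollary~\ref{cor:A(x)} the inductive hypothesis applies to the ring $A(x_1)$. So over $A(x_1)[x_2,\ldots,x_n]$
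the bundle $P$ is isomorphic to the pull-back of $P|_{x_2=\ldots=x_n=0}$. The latter is a $G$-bundle over $A[x_1]$, and it is trivial
by Theorem~\ref{thm:one}. Put $R=A[x_2,\ldots,x_n]$. Since $A(x_1)[x_2,\ldots,x_n]\subseteq R(x_1)$, the bundle $P$ is trivial
over $R(x_1)$. By Lemma~\ref{lem:horrocks} it is the pull-back of a $G$-bundle over $R$, which is trivial by the inductive hypothesis.
\end{proof}

It remains to reduce the structure group from $G$ to $G^{der}$. The argument for tori below reproves
a special case of~\cite[Lemma 2.4]{CTS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lg} we may assume that $A$ is local. We must find a section of a given $G$-bundle $P$ over $A[\bx]$.
Consider the $A$-torus $C=G/G^{der}$ and the $C$-bundle $Y=P/G^{der}$.

We first show that $Y$ has a section. As $A$ is normal, $C$ splits over a connected finite \'etale Galois extension
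$A'$ of $A$~\cite[Exp.~X, Th.~5.16]{SGA3}. The regular semilocal domain $A'$ is factorial, so $\Pic(A'[\bx])=0$ and
$Y(A'[\bx])\neq\emptyset$. Also $A'[\bx]^\times=(A')^\times$, so $C(A'[\bx])=C(A')$. Hence the Galois-equivariant map
$Y(A'[\bx])\to Y(A')$ given by $\bx\mapsto 0$ is bijective. Taking invariants, we get a bijection $Y(A[\bx])\to Y(A)$.
Its target is non-empty because $A$ is local.

Choose a section of $Y$, and let $P'\subseteq P$ be its preimage. It is a $G^{der}$-torsor over $A[\bx]$, and we check that it
is Zariski-locally trivial. Let $T$ be a split maximal torus of $G^{der}$. Its centralizer $\widetilde T$ in $G$
is a maximal torus of $G$, and the sequence
$$
1\to T\to\widetilde T\to C\to 1
$$
is exact~\cite[Exp.~XXII, \S 6.2]{SGA3}. Let $O$ be any local ring of $A[\bx]$. By Hilbert's Theorem~90 we have $H^1(O,T)=1$, so
$\widetilde T(O)\to C(O)$ is surjective, and hence so is $G(O)\to C(O)$. Since $P(O)\neq\emptyset$, the map $P(O)\to Y(O)$ is
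surjective too. Thus $P'(O)\neq\emptyset$ for all $O$. As $P'$ is finitely presented, it is Zariski-locally trivial.

By Lemma~\ref{lem:n}, the $G^{der}$-bundle $P'$ has a section over $A[\bx]$. This is also a section of $P$.
\end{proof}

\end{document}
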